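\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\numberwithin{equation}{section}

\title[The exact parameter range for gradient blow-up]{The exact parameter range for gradient blow-up in a family of 1D quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2$ with a positive increasing wave speed and an arbitrary real $\lambda$. Smooth solutions whose gradient blows up while $u$ stays bounded were known for $0<\lambda\le2$. We prove that such solutions exist if and only if $0<\lambda<4$. In the new range $2<\lambda<4$ they have arbitrarily small amplitude and the exact H\"older exponent $(4-\lambda)/(4+\lambda)$. For $\lambda\ge4$, every nontrivial compactly supported smooth solution becomes unbounded in finite time. For $\lambda<0$, all such solutions are global under a condition on $c$ at $-\infty$.
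\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and known results}
This paper concerns the breakdown of smooth solutions of
\begin{equation}\label{eq}
\begin{cases}
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2, & t>0,\ x\in\R,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R,
\end{cases}
\end{equation}
where $c$ is positive and increasing and $\lambda\in\R$. The family goes back to Glassey, Hunter and Zheng \cite{GHZ2}; see also Chen and Shen \cite{CS}. Its study is based on the variables
\[
R=u_t+c(u)u_x,\qquad S=u_t-c(u)u_x .
\]

For $\lambda=2$ the equation is the $p$-system, for which singularity formation is classical (Lax \cite{Lax}). For $\lambda=1$ it is the variational wave equation, and Glassey, Hunter and Zheng \cite{GHZ} used conservation of energy to prove blow-up for a short pulse. Data with $R,S\le0$ give global solutions when $0\le\lambda\le2$ and $c$ is bounded away from zero (Zhang and Zheng \cite{ZZ}, Sugiyama \cite{S13}).

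Our starting point is the main theorem of Sugiyama \cite{S22}. It states that for $0<\lambda\le1$ the pulse \eqref{data} below has a lifespan bounded independently of $\e$, and that its gradient blows up while $u$ remains close to $0$. Recently, Sugiyama \cite{S26b} obtained the same conclusion for $1<\lambda<2$ under the additional condition $\max(-\phi')>\max\phi'$. In \cite{S26a} he proved that for $\lambda=0$ all smooth solutions are global if $c$ is monotone, bounded and uniformly positive, with bounded derivative.

We know of no corresponding result for $\lambda\notin[0,2]$. There the $L^{2/\lambda}$ estimate of \cite{S22,S26b} no longer controls $u$. The Riccati structure of the equations suggests blow-up for every $\lambda\neq0$, but it applies only as long as $u$ is under control. We determine for every real $\lambda$ whether gradient blow-up at bounded amplitude can occur.

\subsection{Assumptions on the wave speed and initial data}
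We assume throughout that
\begin{equation}\label{hypc}
c\in C^\infty(\R),\qquad 0<c_*\le c\le c^*<\infty,\qquad c'>0,\qquad \sup c'<\infty,
\end{equation}
and write $c_0=c(0)$, $c_1=c'(0)$. In \cite{S22,S26b} the function $c$ is given only near $0$, with $c_0,c_1>0$. A smooth function with $c,c'>0$ on a compact interval extends to one satisfying \eqref{hypc}. Hence our results on bounded solutions apply in that setting too, with ``bounded'' meaning ``confined to such an interval''.

We always take $u_0,u_1\in C_0^\infty(\R)$. By the standard local theory \cite{HKM,Majda}, \eqref{eq} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|u_t\|_{L^\infty}+\|u_x\|_{L^\infty}$ is unbounded on $[0,T^*)$. If the data are supported in $[x_l,x_r]$, then $u(t)$ is supported in $[x_l-c_0t,x_r+c_0t]$.

The pulse of \cite{GHZ,S22} is
\begin{equation}\label{data}
u_0(x)=\e\phi(x/\e),\qquad u_1=-c(u_0)u_0',\qquad 0\ne\phi\in C_0^\infty(\R).
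\end{equation}
The two-parameter data of \cite{S26b} reduce to \eqref{data} by a dilation of $(t,x)$. For $\lambda>0$ we put
\[
T_0=\frac{2}{\lambda c_1\max(-\phi')}.
\]

\subsection{Main theorems}
The first theorem extends the blow-up theorem of \cite{S22} up to $\lambda=4$.

\begin{theorem}\label{main}
Let $0<\lambda<4$. If $\lambda>2$, assume that $\phi'''>0$ at every point where $\phi'$ attains its minimum. There are $\e_0,C>0$ such that for $0<\e\le\e_0$ the solution with data \eqref{data} satisfies
\[
|T^*-T_0|\le C\e,\qquad \sup_{[0,T^*)\times\R}|u|\le C\e,
\]
\[
\frac{C^{-1}}{T^*-t}\le\|u_t(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\le\frac{C}{T^*-t}\qquad(0\le t<T^*).
\]
\end{theorem}

The new range is $2<\lambda<4$. The same proof covers $0<\lambda\le2$, where it needs no condition on $\phi$.

\begin{theorem}\label{holder}
Let $\alpha=1-\lambda/2$ if $1<\lambda<2$, and $\alpha=(4-\lambda)/(4+\lambda)$ if $2<\lambda<4$. The solution of Theorem \ref{main} satisfies
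\[
|u(t,x)-u(t',x')|\le C(|t-t'|+|x-x'|)^{\alpha}\quad\text{on }[0,T^*)\times\R,
\]
and so extends continuously to $t=T^*$. For $2<\lambda<4$, no such estimate holds with a larger exponent.
\end{theorem}

The exponent $1-\lambda/2$ was obtained in \cite{S22} for $\lambda\le1$, and in \cite{S26b} for $1<\lambda<2$ under the additional condition on $\phi$.

The next theorem shows that the range in Theorem \ref{main} cannot be enlarged, whatever the data.

\begin{theorem}\label{sharp}
Let $\lambda\le0$ or $\lambda\ge4$, and let $u_0,u_1\in C_0^\infty(\R)$. If $T^*<\infty$, then $u$ is unbounded on $[0,T^*)\times\R$.
\end{theorem}

Thus \emph{gradient blow-up at bounded amplitude occurs for some smooth compactly supported data if and only if $0<\lambda<4$.} The last theorem describes the behaviour on the two sides of this range.

\begin{theorem}\label{outside}
Let $u_0,u_1\in C_0^\infty(\R)$.

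(i) Let $\lambda\le0$, and suppose that for some $C>0$ and all sufficiently negative $\theta$,
\begin{equation}\label{tail}
0\le c''(\theta)\le Cc'(\theta),\qquad c'(\theta)\le C|\theta|^{\lambda/2}.
\end{equation}
Then $T^*=\infty$.

(ii) Let $\lambda>2$. Then $T^*<\infty$ unless $u_0=u_1=0$. For the data \eqref{data}, with any $\phi\neq0$ and small $\e$, we have $T^*\le T_0+C\sqrt\e$.

(iii) Let $\lambda\ge4$ and $(u_0,u_1)\ne(0,0)$. Then $\max_xu(t,x)\to+\infty$ as $t\uparrow T^*<\infty$.
\end{theorem}

\begin{remark}
Convexity and boundedness of $c$ give $c'(\theta)=O(|\theta|^{-1})$, so the second condition in \eqref{tail} is automatic for $\lambda\ge-2$. The speed $c=2+\tanh\theta$ satisfies \eqref{tail} for all $\lambda$. For $\lambda=0$, the result of \cite{S26a} is stronger than (i).
\end{remark}

\subsection{Strategy and ideas of the proof}
A formal computation explains the range. Freeze the coefficients and neglect $R$. A characteristic starting at $\e\xi$ then carries the slope $k(\xi)/(1-tk(\xi))$, up to a constant factor, where $k=-\lambda c_1\phi'/2$. Neighbouring characteristics are compressed by the factor $(1-tk)^{2/\lambda}$. So the variation of $u$ is proportional to
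\begin{equation}\label{model}
\e\int|k(\xi)|\,(1-tk(\xi))^{2/\lambda-1}\,d\xi .
\end{equation}
At the blow-up time, near a nondegenerate maximum of $k$, this behaves like $\e\int|\xi|^{4/\lambda-2}d\xi$, which is finite exactly when $0<\lambda<4$. Integrals of this type govern the generalized Proudman--Johnson equation, and their dependence on the parameter and on the curvature of the data was analysed by Sarria and Saxton \cite{SS1,SS2}.

The computation is only a guide, because the neglected variable $R$ can itself become unbounded. Our main tool is a pair of weighted derivatives of $1/S$, taken along the transversal characteristics, which are almost conserved (Lemma \ref{key}). For $2<\lambda<4$ they show that the set where $S$ is large is very short. For $\lambda\ge4$ they show that it is so long that it generates a non-integrable $R$. For $\lambda\le0$ we find an invariant region for the first and second derivatives of $u$ together.

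The weighted variables and the exponent $2/\lambda$ are taken from \cite{S22}. Estimates along characteristics in the style of Lemma \ref{flux} go back to John \cite{John} and \cite{GHZ}. Selecting a point by a weighted maximum is a standard device in blow-up analysis.

Section 2 contains the basic identities. Theorems \ref{main} and \ref{holder} are proved in Sections 3 and 4, and Theorems \ref{sharp} and \ref{outside} in Section 5. Section 6 lists what remains open.

\medskip\noindent{\bf Notation}

Positive constants are denoted by $C$. We write $X\asymp Y$ for $C^{-1}Y\le X\le CY$, and $X_\pm=\max\{\pm X,0\}$.

\section{Preliminary}

\subsection{Basic formulation}
Let $D_\pm=\partial_t\pm c(u)\partial_x$. The integral curves of $D_+$ and $D_-$ are called plus and minus characteristics. Put $\mu=2-\lambda$ and
\[
v=\int_0^uc(\theta)^{\frac{\lambda-1}2}d\theta,\quad r=c^{\frac{\lambda-1}2}R,\quad s=c^{\frac{\lambda-1}2}S,\quad a=\tfrac14c'c^{-\frac{\lambda+1}2}.
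\]
The map $u\mapsto v$ is bi-Lipschitz. We regard $c$ and $a>0$ as functions of $v$, and write $\dot a=da/dv$ and $a_0=a(0)$. The initial values of $r,s$ are denoted by $r_0,s_0$. Equation \eqref{eq} becomes
\begin{equation}\label{sys}
D_+v=r,\quad D_-v=s,\quad D_+s=a(\lambda s^2-\mu r^2),\quad D_-r=a(\lambda r^2-\mu s^2).
\end{equation}
Since $dc/dv=4ac$, we also have
\begin{equation}\label{comm}
D_+c=4acr,\qquad c_x=2a(r-s),\qquad [D_+,D_-]=-2a(r+s)(D_+-D_-).
\end{equation}
The reflection $x\mapsto-x$ exchanges $r$ with $s$ and $D_+$ with $D_-$.

Let $\M(t)=\max_x\max\{|r|,|s|\}$ and $K_0=(|\lambda|+|\mu|)\sup a$. Integration along characteristics gives $\M(t')\le\M(t)+K_0\int_t^{t'}\M^2$ for $t<t'$. Therefore
\begin{equation}\label{lower}
\M(t)\ge\frac1{K_0(T^*-t)}\qquad\text{if }T^*<\infty .
\end{equation}

\begin{lemma}\label{flux}
Let $\Psi\ge0$ be convex with $\Psi(0)=0$. Almost everywhere,
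\begin{equation}\label{balance}
\partial_t\big(c^{-1/2}\Psi(s)\big)+\partial_x\big(c^{1/2}\Psi(s)\big)
=ac^{-1/2}\big[(\lambda s^2-\mu r^2)\Psi'(s)-2s\Psi(s)\big].
\end{equation}
Suppose that the right-hand side is at most $G\ge0$ on $[0,T)\times\R$. Then the integrals $\int\Psi(s)\,dx$ over a time slice and $\int\Psi(s)\,dt$ along a minus characteristic in this strip are at most
\[
C\Big(\int\Psi(s_0)\,dx+\int_0^T\!\!\int G\,dx\,dt\Big).
\]
The reflected statement holds for $r$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{sys} and \eqref{comm}. Integrating it in $x$ gives the first bound. For the second, $\Phi=\int_{-\infty}^xc^{-1/2}\Psi(s)\,dx'\ge0$ satisfies $D_-\Phi\le-2c^{1/2}\Psi(s)+\int_\R G\,dx'$.
\end{proof}

\subsection{Key inequality}
Let $\lambda>0$ and $p=2/\lambda$. On the set $\{s>0\}$ define
\[
f=1/s,\qquad b=rf,\qquad \D=f^pD_-,\qquad f_1=\D f,\qquad f_2=\D f_1 .
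\]
By \eqref{sys},
\begin{gather}
D_+f=-a(\lambda-\mu b^2),\label{f0}\\
\D v=f^{p-1},\quad \D r=af^{p-2}(\lambda b^2-\mu),\quad \D b=af^{p-1}(\lambda b^2-\mu)+rf_1.\label{Dv}
\end{gather}
The weight $f^p$ cancels the largest term of the commutator. Indeed, $D_+\log f^p=-2as+p\mu arb$, so \eqref{comm} gives, for any smooth $g$,
\begin{equation}\label{comm2}
D_+\D g=\D D_+g-2a(1+b)f^{p-1}D_+g+ar(2+p\mu b)\D g .
\end{equation}
Taking $g=f$, we obtain
\begin{equation}\label{f1}
D_+f_1=f^{p-1}\Phi_1(v,b)+r\,\Phi_2(v,b)f_1,
\end{equation}
where
\begin{align*}
\Phi_1&=\big(2a^2(1+b)-\dot a\big)(\lambda-\mu b^2)+2a^2\mu b(\lambda b^2-\mu),\\
\Phi_2&=a\big(2+(p+2)\mu b\big).
\end{align*}
Wherever $v$ and $b$ are bounded, \eqref{Dv} and $r=b/f$ give
\begin{align*}
|\D(f^{p-1}\Phi_1)|&\le C(f^{p-2}|f_1|+f^{2p-2}),\\
|\D(r\Phi_2f_1)|&\le C(f^{p-2}|f_1|+r^2f_1^2+|rf_2|).
\end{align*}
Hence \eqref{comm2} with $g=f_1$ yields, at such points,
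\begin{equation}\label{f2}
|D_+f_2|\le C\big(|rf_2|+f^{p-2}|f_1|+f^{2p-2}+|r|f_1^2/f\big).
\end{equation}

From now on, for a given finite $T\le T^*$, we write $\tau=T-t$ and $\tau_i=T-t_i$.

\begin{lemma}\label{key}
Suppose that $|v|\le C_0$ and $\M\le C_0/\tau$ on $[0,T)$, and let $A>0$. There are $h_0,C>0$, depending only on $c,\lambda,C_0,A$, with the following property. Let $\Gamma$ be a plus characteristic on $[t_0,t_1]\subset[0,T)$ such that
\[
\int_\Gamma|r|\,dt\le h\le h_0,\qquad s\ge\frac1{A\tau_1}\ \text{ at its upper end}.
\]
Then $\tau/C_0\le f\le C\tau$ on $\Gamma$. If $\lambda>2$ and $F=|f_1(t_1)|$, then on $\Gamma$ also
\begin{gather}
|f_1(t)|\le C(F+\tau^p),\label{key1}\\
|f_2(t_1)-f_2(t_0)|\le C\Big(h|f_2(t_0)|+\tau_1^{p-1}F+\frac{hF^2}{\tau_1}+\int_{\tau_1}^{\tau_0}\tau^{2p-2}d\tau\Big).\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
Let $A'=2(A+\lambda\sup a)$. As long as $0<f\le A'\tau$ on $[t,t_1]$, \eqref{f0} gives
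\[
f(t)\le\tfrac12A'\tau+|\mu|(\sup a)\,C_0A'^2h\,\tau\le\tfrac34A'\tau
\]
for small $h_0$. Also $f\ge\tau/C_0$ wherever $s>0$. So both bounds hold on all of $\Gamma$, and $b$ is bounded there.

By \eqref{f1}, $|D_+f_1|\le C(\tau^{p-1}+|rf_1|)$. Gronwall's inequality, applied backward from $t_1$, proves \eqref{key1}. Inserting \eqref{key1} in \eqref{f2} and using $|r|\le C_0/\tau$, we get
\[
|D_+f_2|\le C\big(|rf_2|+\tau^{p-2}F+\tau^{2p-2}+|r|F^2/\tau_1\big).
\]
Since $p<1$, Gronwall's inequality applied forward from $t_0$ gives \eqref{key2}.
\end{proof}

\section{Proof of Theorem \ref{main}}

For the data \eqref{data} we have $r_0=0$ and $s_0(x)=\psi_\e(x/\e)$, where
\[
\psi_\e=-2c(\e\phi)^{\frac{\lambda+1}2}\phi'=\psi+O(\e)\ \text{ in }C^2,\qquad \psi=-2c_0^{\frac{\lambda+1}2}\phi'.
\]
The number $m=\max\psi$ is positive and $\lambda a_0mT_0=1$. Fix $M$, independent of $\e$, with $|s_0|\le M$. For $\lambda\ne2$ define $\gamma\in(1,2)$ by
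\[
\gamma=\tfrac32\ \ (\lambda\le1),\qquad \gamma=p\ \ (1<\lambda<2),\qquad \gamma=p+\tfrac12\ \ (2<\lambda<4).
\]

\subsection{Estimates via the bootstrap argument}
Let $T\le\min\{T^*,2T_0\}$, and assume that in $[0,T)\times\R$
\begin{equation}\label{boot}
\int|r|\,dt\le h\ \text{ on plus characteristics},\quad
\int|s|\,dt\le h\ \text{ on minus characteristics}.
\end{equation}
We shall fix a small $h$ and show that, for small $\e$, \eqref{boot} holds with $C\e$ in place of $h$. No constant depends on $T$ or $\e$. We assume $\e\le h$, so that $|v|\le Ch$ and $a=a_0(1+O(h))\ge a_0/2$.

\medskip\noindent\emph{Step 1: pointwise bounds.}
We claim that, with constants independent of $h$,
\begin{equation}\label{typeI}
\M\le C_0/\tau,\qquad |r|\le Ch/\tau,\qquad s\ge-M-Ch/\tau .
\end{equation}

Let $\lambda>2$. Then $r$ and $s$ are nondecreasing along their own characteristics, so $r\ge0$ and $s\ge-M$. Since $D_+s\ge\lambda a_0s^2/2$ and the solution exists on $[0,T)$, we have $s\le2/(\lambda a_0\tau)$. The same holds for $r$. Let $\rho(t)$ be the maximum of $\tau r$ up to time $t$. Integrating the equation for $r$ gives $\rho\le C\rho^2+Ch$. As $\rho(0)=0$, continuity gives $\rho\le Ch$.

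Let $\lambda\le2$. Then $D_-r\le\lambda ar^2$, so $r\le0$. For $T'<T$ let $N=\max_{[0,T']}(T'-t)\M(t)$. By \eqref{sys} and \eqref{boot},
\[
r\ge-\frac{ChN}{T'-t},\qquad s\ge-M-\frac{ChN}{T'-t}.
\]
Suppose that $N>2MT$ and $h$ is small. Then the maximum is attained at a time $t_1$ and a point where $s=N/d$, with $d=T'-t_1$. On $[t_1,t_1+d/2]$ we have $\M\le2N/d$. Along the plus characteristic through this point, therefore,
\[
s(t)\ge\frac Nd-\frac{ChN}d+\frac{\lambda a_0}2\int_{t_1}^ts^2\ge\frac N{2d}+\frac{\lambda a_0}2\int_{t_1}^ts^2 .
\]
At $t=t_1+d/2$ this gives $2N/d\ge\lambda a_0N^2/(16d)$, so $N\le32/(\lambda a_0)$. Letting $T'\uparrow T$ proves \eqref{typeI}.

\medskip\noindent\emph{Step 2: the set where $s$ is large.}
Let $\lambda\ne2$ and $E(t)=\int c^{-1/2}(r^2+s^2)\,dx$. By \eqref{balance} there is $C_1=C_1(c,\lambda)$ such that
\begin{equation}\label{Eineq}
E'\le C_1\int c^{-1/2}\max\{|r|,|s|\}\,(r^2+s^2)\,dx .
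\end{equation}
Put $\delta=(2-\gamma)/2$ and $A=\max\{2K_0,C_1/\delta\}$. We take $h$ so small that $Ch\le1/(4A)$ in \eqref{typeI}. We claim that for some $\tau_*>0$,
\begin{equation}\label{measure}
\big|\{x:\ s(t,x)\ge1/(A\tau)\}\big|\le C\e\tau^\gamma\qquad(\tau\le\tau_*).
\end{equation}

If $\lambda<2$, the right-hand side of \eqref{balance} is nonpositive for $\Psi(s)=s_+^p$. Thus $\int s_+^p\,dx\le C\e$, and \eqref{measure} follows from Chebyshev's inequality.

Let $2<\lambda<4$. By assumption $\psi$ has finitely many maximum points. Choose closed intervals $I_j$ around them on which $\psi\ge m/2$ and $(1/\psi)''>0$. At $t=0$ and on $\e I_j$ we have
\[
f\asymp1,\quad f_x=O(\e^{-1}),\quad f_{xx}\asymp\e^{-2},\quad D_+f=-\lambda a,\quad D_+f_1=O(1).
\]
Writing $D_-=D_+-2c\partial_x$, we find
\begin{equation}\label{f2init}
f_2=4c^2f^p(f^pf_x)_x+O(\e^{-1})\asymp\e^{-2}\qquad(t=0,\ x\in\e I_j).
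\end{equation}

Call a point \emph{active} if $s\ge1/(2A\tau)$ there. Lemma \ref{key} applies to the plus characteristic joining an active point to $t=0$. On this curve $f\asymp\tau$ and $|b|\le Ch$, so
\begin{equation}\label{slope}
-D_+f=\lambda a_0(1+O(h))\le A .
\end{equation}
The inequality $D_+s\ge\lambda as^2$, used on the characteristic from a maximum point of $s_0$, gives $T\le T_0(1+Ch)$. Hence, for an active point with $\tau\le\tau_*$, the foot of the characteristic satisfies $f\le2A\tau_*+1/m+Ch$. If $\tau_*$ and $h$ are small, the foot lies in one of the intervals $\e I_j$.

Now consider an interval $I$ in a time slice which consists of active points with feet in $\e I_j$. Here we do not require $\tau\le\tau_*$. Let $\Delta=\beta\sqrt\tau/\e$, where $0<\beta\le1$ is chosen below and $\e$ is much smaller than $\beta$. Since $p>1/2$, $\tau^p$ is much smaller than $\Delta$. On $I$, \eqref{f0} and \eqref{f1} give
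\begin{equation}\label{xder}
2cf^pf_x=-f_1+O(\tau^p),\qquad 2cf^p\partial_xf_1=-f_2+O(\tau^{2p-1}+\tau^{p-1}|f_1|).
\end{equation}
At points where $|f_1|\le\Delta$, the right-hand side of \eqref{key2} is at most $C(h\e^{-2}+\e^{-1})$, because $2p-2>-1$. By \eqref{f2init}, $f_2\asymp\e^{-2}$ at these points if $h$ and $\e$ are small. Consequently, with constants independent of $\beta$,
\begin{equation}\label{band}
-\partial_xf_1\asymp\e^{-2}\tau^{-p},\qquad |f_x|\le C\Delta\tau^{-p}\qquad\text{where }|f_1|\le\Delta .
\end{equation}

It follows that $I$ splits, from left to right, into three possibly empty intervals on which $f_1>\Delta$, $|f_1|\le\Delta$ and $f_1<-\Delta$. The middle one has length at most $C\beta\e\tau^\gamma$, and $f$ oscillates on it by at most $C\beta^2\tau$. Fix $\beta$ so that this is at most $A\tau/2$. By \eqref{xder}, $f$ decreases on the left interval and increases on the right one, at a rate at least $C^{-1}\Delta\tau^{-p}$. Since $0<f\le2A\tau$, both have length at most $C\beta^{-1}\e\tau^\gamma$. We have proved
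\begin{equation}\label{interval}
|I|\le C\e\tau^\gamma,\qquad \max_If\le\max_{\partial I}f+A\tau/2 .
\end{equation}

Take two points at time $t$ with $s\ge1/(A\tau)$ and with feet in the same $\e I_j$. By \eqref{slope}, $f\le A\tau$ holds on both characteristics at all earlier times. At time $0$ it holds between them as well, by convexity of $f$. Suppose that $s=1/(2A\tau)$ occurs between them for the first time at some $t'\le t$. Then the whole interval between them is active at time $t'$, and \eqref{interval} gives $f\le3A\tau/2$ on it, a contradiction. So the interval is active at time $t$, and its length is at most $C\e\tau^\gamma$. Summing over $j$ proves \eqref{measure}.

\medskip\noindent\emph{Step 3: closing the bootstrap.}
Let $\lambda\neq2$. Outside the set in \eqref{measure} we have $\max\{|r|,|s|\}\le M+1/(A\tau)$. For $\tau\ge\tau_*$ we have $\M\le C_0/\tau_*$. Thus \eqref{typeI}, \eqref{Eineq} and \eqref{measure} yield
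\[
E'\le\Big(\frac\delta\tau+C\Big)E+C\e\tau^{\gamma-3},\qquad E(0)\le C\e .
\]
Equivalently, $(\tau^\delta E)'\le C\tau^\delta E+C\e\tau^{-1-\delta}$. Hence
\begin{equation}\label{Ebound}
E(t)\le C\e\tau^{\gamma-2}.
\end{equation}
As $\gamma>1$, we get $\int_0^TE\,dt\le C\e$. For $\Psi(s)=|s|$, the right-hand side of \eqref{balance} is at most $C|\mu|(r^2+s^2)$, and it vanishes when $\lambda=2$. In all cases Lemma \ref{flux} shows that the integrals in \eqref{boot} are at most $C\e$, which is less than $h/2$ for small $\e$.

By continuity, these bounds hold for every $T\le\min\{T^*,2T_0\}$. In particular $|v|\le C\e$ and $a=a_0+O(\e)$ on $[0,T)\times\R$.

\subsection{Formation of the singularity}
Suppose that $T:=T_0+K\e\le\min\{T^*,2T_0\}$, and follow the plus characteristic from a maximum point of $s_0$. As long as $0<f\le2\lambda a_0\tau$, we have $b^2\le C|r|$. Then \eqref{f0} gives
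\[
f(t)\le\frac1m-\lambda a_0t+C\e\le\lambda a_0(T_0+C'\e-t),
\]
with $C'$ independent of $K$. For $K=C'+1$ the bound $f\le2\lambda a_0\tau$ persists, and $f$ vanishes before time $T$. This is impossible, so $T^*\le T_0+K\e$.

We may now take $T=T^*$. The blow-up rate follows from \eqref{lower} and \eqref{typeI}. These also show that, for small $\tau$,
\begin{equation}\label{maxs}
\max_xs(t,x)\ge1/(K_0\tau).
\end{equation}
On the plus characteristic through a maximum point, Lemma \ref{key} gives $f\le C\tau$, and hence $\int b^2dt\le C\e$. Integrating \eqref{f0} along it, we obtain
\[
\frac1m-C\e\le f(0)\le K_0\tau+\lambda a_0T^*+C\e .
\]
Letting $\tau\to0$ gives $T^*\ge T_0-C\e$. This proves Theorem \ref{main}. \qed

\section{Properties of the blow-up solution}

We prove Theorem \ref{holder}. Take $T=T^*$ and note that $\alpha=1-1/\gamma$. For $N\ge M$ apply Lemma \ref{flux} with $\Psi(s)=(|s|-N)_+$. The initial term vanishes. The source is at most $C(r^2+s^2)$, and by \eqref{typeI} it vanishes unless $\tau\le C_0/N$. By \eqref{Ebound} its integral is at most $C\e N^{1-\gamma}$. The same applies to $r$.

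Two points with $d=|t-t'|+|x-x'|$ can be joined by an arc of a plus characteristic and a horizontal segment, both of length at most $Cd$. Since $D_+v=r$ and $v_x=(r-s)/(2c)$, we obtain
\[
|v(t,x)-v(t',x')|\le C(Nd+N^{1-\gamma}).
\]
For small $d$ choose $N=d^{-1/\gamma}$; for the remaining $d$ use the boundedness of $v$. This proves the H\"older estimate.

Now let $2<\lambda<4$, fix $\e$, and let $\tau$ be small. At a maximum point $x_1$ of $s(t,\cdot)$ we have $f\le A\tau/2$ by \eqref{maxs}, and $f_1=O(\tau^p)$ by \eqref{xder}. The bounds \eqref{band} hold at all active points with $|f_1|\le\Delta$. They show that the inequalities $f\le2A\tau$ and $|f_1|\le\Delta$ persist on $[x_1,x_1+d]$, where $d=C^{-1}\e\tau^\gamma$. On this interval $s-r\ge1/(4A\tau)$. Therefore
\[
|v(t,x_1+d)-v(t,x_1)|\ge C^{-1}d/\tau\ge C^{-1}\e^{1/\gamma}d^{\alpha}.
\]
Since $d\to0$ as $t\uparrow T^*$, no larger exponent is possible. \qed

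\section{Proofs of Theorems \ref{sharp} and \ref{outside}}

\subsection{Theorem \ref{sharp} for $\lambda\ge4$}
Here $p\le1/2$. Suppose that $T=T^*<\infty$ and that $v$ is bounded, so that $a$ is bounded away from zero. Constants may now depend on the solution. Those which also depend on the parameter $h$ below are written $C_h$.

Since $\mu<0$, the functions $r,s$ are nondecreasing along their own characteristics, and $r,s\ge-M$ for some $M$. The Riccati inequality gives $\M\le C_0/\tau$, as in Step 1 of Section 3.

\medskip\noindent\emph{Step 1: a region in which $v$ varies little.}
The function $w=v+Mt$ is nondecreasing along both families of characteristics. So the set $\Omega_\ell=\{t<T,\ w<\ell\}$ contains the past parts of both characteristics through each of its points. Let $\ell_*$ be the infimum of those $\ell$ for which $|r|+|s|$ is unbounded on $\Omega_\ell$. It is finite because $w$ is bounded.

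Fix a small $h>0$ and put $\Omega=\Omega_{\ell_*+h}$. On $\Omega_{\ell_*-h}$ we have $|r|+|s|\le C_h$, and everywhere $|r|\le D_+w+M$. Hence we can fix $t_0$, with $\tau_0\le1$, such that
\begin{equation}\label{smallflux}
\int|r|\,dt\le2h+(C_h+M)\tau_0\le3h
\end{equation}
along every plus characteristic in $\Omega\cap\{t\ge t_0\}$. The reflected statement holds for $s$.

\medskip\noindent\emph{Step 2: choice of a characteristic.}
The proof of \eqref{lower} applies inside $\Omega_{\ell_*+h/2}$. So the supremum of $\max\{|r|,|s|\}$ over each time slice of this set is at least $1/(K_0\tau)$. For $t_1$ close to $T$, let $P$ be a point of the slice $t=t_1$ which maximizes
\[
(\ell_*+h-w)_+\max\{r,s\}.
\]
The maximum is at least $h/(2K_0\tau_1)$. For small $\tau_1$ this forces $P\in\Omega\setminus\Omega_{\ell_*-h}$. After a reflection we may assume $s\ge r$ at $P$. Using $\ell_*+h-w\le2h$ and $s\le C_0/\tau_1$, we get
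\[
s(P)\ge\frac1{4K_0\tau_1},\qquad \ell_*+h-w(P)\ge\frac h{2K_0C_0}.
\]
The $x$-derivative of $(\ell_*+h-w)s$ vanishes at $P$, so $|f_x|=f|v_x|/(\ell_*+h-w)\le C_h$ there. With \eqref{f0} this gives $|f_1(P)|\le C_h\tau_1^p$.

Let $\Gamma$ be the plus characteristic through $P$ on $[t_0,t_1]$. By \eqref{smallflux} and Lemma \ref{key},
\begin{equation}\label{onGamma}
0<f\le C_2\tau,\qquad |f_1|\le C_h\tau^p\qquad\text{on }\Gamma .
\end{equation}
Neither constant depends on $t_1$, and $C_2$ does not depend on $h$.

\medskip\noindent\emph{Step 3: $s$ is large ahead of $\Gamma$.}
Let $Q\in\Gamma$, let $\sigma$ be the value of $\tau$ at $Q$, and put $L=\log(1/\sigma)$. We assume $\sigma\le\sigma_h$, where $\sigma_h$ is small and independent of $t_1$. Follow the minus characteristic from $Q$ into the past for a time $\sigma/L$. This arc lies in $\Omega\cap\{t>t_0\}$, and $\sigma\le\tau\le2\sigma$ on it. We claim that
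\begin{equation}\label{arc}
s>0,\qquad |D_-f|\le L\qquad\text{on the arc}.
\end{equation}

At $Q$ this holds with strict inequality, by \eqref{onGamma}. Suppose it holds from $Q$ to a point $Q'$. On this part of the arc,
\[
\sigma/C_0\le f\le(C_2+1)\sigma,\qquad |f_1|\le CL\sigma^p .
\]
So Lemma \ref{key}, with $A=C_2+1$, applies to the plus characteristic through each of its points. At time $t_0$ these characteristics lie in a fixed compact subset of $\{s>0\}$, on which $|f_2|\le C_h$. Since $p\le1/2$,
\[
\sigma^{2p-1}\ge1,\qquad \int_\sigma^{\tau_0}\tau^{2p-2}d\tau\le\sigma^{2p-1}L .
\]
Thus \eqref{key2} gives, for small $\sigma_h$,
\[
|f_2|\le C\sigma^{2p-1}(L+hL^2)\qquad\text{between $Q$ and $Q'$}.
\]
Integrate $D_-f_1=f^{-p}f_2$ over a time at most $\sigma/L$ and use \eqref{onGamma}. The result is $|f_1(Q')|\le\sigma^p(C_h+ChL)$, that is,
\[
|D_-f(Q')|\le C_h+ChL .
\]
We choose first $h$ and then $\sigma_h$ so small that the right-hand side is at most $L/2$. By continuity, \eqref{arc} holds on the whole arc.

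\medskip\noindent\emph{Step 4: the contradiction.}
On the arc $s\ge1/((C_2+1)\sigma)$. Since $D_-r\ge|\mu|as^2$, we obtain
\[
r(Q)\ge-M+\frac{C^{-1}}{\sigma\log(1/\sigma)}\qquad(\tau_1\le\sigma\le\sigma_h).
\]
The integral of the right-hand side over $[\tau_1,\sigma_h]$ tends to infinity as $\tau_1\to0$. This contradicts \eqref{smallflux}. \qed

\subsection{Theorem \ref{outside}(i), and Theorem \ref{sharp} for $\lambda\le0$}
It suffices to prove Theorem \ref{outside}(i). Indeed, if $u$ is bounded, we can change $c$ below the range of $u$ so that $c'$ is a multiple of $e^\theta$ near $-\infty$ and \eqref{hypc} still holds. Then \eqref{tail} is satisfied.

Suppose that $T=T^*<\infty$. Put $\Lambda=-\lambda$, so that $\mu=2+\Lambda$. Let $\kappa=\min\{1,2/\Lambda\}$, with $\kappa=1$ if $\Lambda=0$. The functions $y=-s$ and $z=-r$ satisfy
\[
D_+y=aH,\quad D_-z=a\tilde H,\qquad H=\Lambda y^2+\mu z^2,\quad \tilde H=\Lambda z^2+\mu y^2 .
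\]
Hence $y,z\ge-M$ for some $M\ge1$, and $v\le\bar v$ on $[0,T)\times\R$ for some $\bar v$. Set
\[
Y=y+2M,\qquad Z=z+2M,\qquad g=a+(\dot a)_-/a .
\]
Then $Y\ge\max\{M,|y|\}$ and $Z\ge\max\{M,|z|\}$. By \eqref{hypc} and \eqref{tail}, on $(-\infty,\bar v]$ we have
\begin{equation}\label{aprop}
|\dot a|\le Ca,\qquad g\in L^1\cap L^\infty,\qquad a\le C(1+|v|)^{-1/\kappa}.
\end{equation}
For the integrability, note that $g\le C\big(c'+(c'')_-/c'\big)$.

\medskip\noindent\emph{Step 1: an invariant region.}
Define
\[
\theta_1=Y^{\kappa-2}D_-Y,\quad \theta_2=Z^{\kappa-2}D_+Z,\quad \rho_1=\frac{aZ^{1+\kappa}}Y,\quad \rho_2=\frac{aY^{1+\kappa}}Z,
\]
\[
W=W_0\exp\Big(k(1+2M\sup g)\,t+k\int_v^{\bar v}g\Big),
\]
where $k\ge1$ and $W_0$ are large constants. Then $W\ge W_0$, $W$ is bounded on $[0,T)\times\R$, and
\begin{equation}\label{DW}
D_+W\ge kW(1+gZ),\qquad D_-W\ge kW(1+gY).
\end{equation}
We claim that
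\begin{equation}\label{region}
\theta_1,\theta_2<W,\qquad \rho_1,\rho_2<4W\qquad\text{on }[0,T)\times\R .
\end{equation}
For large $W_0$ this holds at $t=0$ and outside the support of the solution. If it fails, there is a first time and a point at which one of the inequalities becomes an equality, while all four hold in the weak sense. By reflection it suffices to consider $\rho_1=4W$ and $\theta_1=W$. In each case we show that the left-hand side grows more slowly along $D_+$ than the right-hand side, which is a contradiction.

Suppose that $\rho_1=4W$. If $W_0>4M\sup a$, this forces $Z\ge4M$, and so $z\ge Z/2$. Therefore
\[
\frac{aH}Y\ge\frac{aZ^2}{2Y}=2WZ^{1-\kappa},\qquad (1+\kappa)\frac{D_+Z}Z\le2WZ^{1-\kappa},
\]
where the second inequality uses $\theta_2\le W$. It follows that
\[
D_+\log\rho_1=-\frac{\dot a}az+(1+\kappa)\frac{D_+Z}Z-\frac{aH}Y\le gZ<D_+\log W .
\]

Suppose that $\theta_1=W$. By \eqref{comm}, $\eta=D_-Y$ satisfies
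\[
D_+\eta=2a\big((\Lambda-1)y-z\big)\eta-\dot a\,yH+a^2\big(2\mu z\tilde H+2(y+z)H\big).
\]
Hence $D_+\theta_1=aB\theta_1+\mathcal Q$, where
\begin{align*}
B&=2(\Lambda-1)y-2z-(2-\kappa)H/Y,\\
\mathcal Q&=Y^{\kappa-2}\big[-\dot a\,yH+a^2\big(2\mu z\tilde H+2(y+z)H\big)\big].
\end{align*}
Since $y^2/Y\ge y-2M$ and $0\le\kappa\Lambda\le2$, we have
\begin{equation}\label{Bbound}
B\le-(2-\kappa\Lambda)y-2z+4M\Lambda-2z^2/Y\le C-2z^2/Y .
\end{equation}
To estimate $\mathcal Q$, use $-\dot a\,y\le gaY$ when $y\ge0$. When $y<0$, use $|\dot a|\le Ca$ and $M\le Y\le2M$. Together with $a\le g$, this gives
\[
\mathcal Q\le C_3\Big[a^2|z|^3Y^{\kappa-2}+ga\big(Y^{1+\kappa}+Z^2Y^{\kappa-1}\big)+a+\frac{az^2}Y\Big],
\]
with $C_3$ independent of $k$ and $W_0$. The inequalities $\rho_1,\rho_2\le4W$ imply
\[
aY^{1+\kappa}\le4WZ,\qquad aZY^{\kappa-1}\le4W\min\{1,(Y/Z)^\kappa\}.
\]
For the second bound use $\rho_1$ if $Z\ge Y$, and $\rho_2$ if $Z\le Y$. So the terms containing $g$ are at most $8C_3WgZ$.

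Fix $N\ge1$ with $4C_3N^{-\kappa}\le1$. The cubic term satisfies
\[
C_3a^2|z|^3Y^{\kappa-2}\le C_3\frac{az^2}Y\,aZY^{\kappa-1}\le
\begin{cases}W az^2/Y,& Z>NY,\\ 4C_3NWgZ,& Z\le NY.\end{cases}
\]
If $W_0\ge C_3$, we conclude that $\mathcal Q\le2Waz^2/Y+CW(1+gZ)$. The first term is absorbed by \eqref{Bbound}. Thus $D_+\theta_1\le C_4W(1+gZ)$, with $C_4$ independent of $k$ and $W_0$. For $k>C_4$ this is less than $D_+W$, by \eqref{DW}. This proves \eqref{region}.

\medskip\noindent\emph{Step 2: conclusion.}
By \eqref{region},
\[
D_-(Y^\kappa)=\kappa\theta_1Y\le CY=C(2M-D_-v).
\]
Integration along minus characteristics gives $Y^\kappa\le C(1+|v|)$, and the same holds for $Z$. By \eqref{aprop}, $aY$ and $aZ$ are bounded. Hence $D_+Y\le C(Y+Z)$ and $D_-Z\le C(Y+Z)$. By Gronwall's inequality $Y$ and $Z$ are bounded on $[0,T)$, which contradicts $T=T^*$. \qed

\subsection{Theorem \ref{outside}(ii) and (iii)}
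Let $\lambda>2$, let the data be supported in $[x_l,x_r]$, and suppose that $T^*=\infty$. Recall that $r$ and $s$ are nondecreasing along their own characteristics. In particular $r\ge0$ on every minus characteristic starting in $[x_r,\infty)$.

Let $\Gamma$ be a plus characteristic starting at some $x<x_r$. Since $c\ge c_*$, it crosses the minus characteristic from $x_r$ in finite time. After that $D_+v=r\ge0$ on $\Gamma$. If $v$ then became positive, the speed of $\Gamma$ would stay above a constant larger than $c_0$. So $\Gamma$ would cross the plus characteristic $x=x_r+c_0t$, which is impossible.

Hence $v$ is bounded on $\Gamma$, and $a$ is bounded away from zero there. Now $D_+s\ge\lambda as^2$ forces $s\le0$ on $\Gamma$. Thus $s\le0$ everywhere, and by reflection $r\le0$ everywhere.

On a minus characteristic starting in $[x_r,\infty)$ we now have $r=0$. Since $\mu\ne0$, \eqref{sys} gives $s=0$ there too. Likewise $r=s=0$ on plus characteristics starting in $(-\infty,x_l]$. These curves cover the whole slice $t=(x_r-x_l)/(2c_*)$. Gronwall's inequality, applied to \eqref{sys} backward in time, gives $r_0=s_0=0$. So the data vanish.

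For the data \eqref{data}, $r\ge0$ everywhere. Let $\Gamma$ be the plus characteristic from a maximum point of $s_0$. On $\Gamma$, $v$ is nondecreasing and $v\ge-C\e$. So for $t\le2T_0$, $\Gamma$ stays within distance $C\e$ of the line $x=x_r+c_0t$.

While $v\le\sqrt\e$ on $\Gamma$, we have $D_+s\ge\lambda a_0(1-C\sqrt\e)s^2$, which cannot last beyond the time $T_0+C\sqrt\e$. If $v$ reaches $\sqrt\e$ at an earlier time $t_2$, the speed of $\Gamma$ is at least $c_0+C^{-1}\sqrt\e$ afterwards. As $\Gamma$ cannot cross the line, $T^*\le t_2+C\sqrt\e$. In both cases $T^*\le T_0+C\sqrt\e$. This proves (ii).

If $\lambda\ge4$ and the data are nontrivial, then $T^*<\infty$ by (ii), and $v$ is unbounded by Theorem \ref{sharp}. Since $v_t=(r+s)/2\ge-M$, $v$ is bounded below and $\max_xv+Mt$ is nondecreasing. Hence $\max_xv\to+\infty$, which proves (iii). \qed

\section{Concluding remarks}

\subsection{Degenerate profiles}
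For $2<\lambda<4$ and a degenerate minimum of $\phi'$, Theorem \ref{outside}(ii) still bounds the lifespan uniformly in $\e$, but we have not determined the amplitude at blow-up. The formal expression \eqref{model} suggests that the bound $|u|\le C\e$ fails when the minimum is flat enough.

\subsection{The condition at $-\infty$}
Without \eqref{tail}, Theorem \ref{sharp} leaves only one way for a solution with $\lambda<0$ to break down, namely $\inf_xu\to-\infty$ in finite time. We do not know whether this can happen under \eqref{hypc} alone.

\subsection{Less regular data}
The proof of Theorem \ref{sharp} uses bounded second derivatives of $u$ for $\lambda\le0$ and bounded third derivatives for $\lambda\ge4$. Expression \eqref{model} suggests that data in $C^{1,\nu}$ can blow up at small amplitude, for $\lambda<0$ or $\lambda\ge4$, when $\nu<\lambda/(\lambda-2)$. We have not proved this.

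\end{document}
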